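\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\score}{score}
\newcommand{\cmpv}{\textnormal{\textsc{MSNTV}}}
\newcommand{\rmpv}{\textnormal{\textsc{RMSNTV}}}
\newcommand{\W}[1]{\ensuremath{\mathrm{W[#1]}}}
\newcommand{\XP}{\ensuremath{\mathrm{XP}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\struct}[1]{\par\smallskip\noindent\textbf{#1}}

\title{When One Kind of Stage Is (Already) Hard Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multistage committee election, every stage needs a small committee of high score. Consecutive committees have to be similar in the \emph{conservative model} and dissimilar in the \emph{revolutionary model}. Bredereck, Fluschnik, and Kaczmarczyk proved that both models are \W{1}-hard and in \XP{} when parameterized by the number of stages. We give a simpler, self-contained proof of this classification. Its core is a reduction from \textsc{Multicolored Clique} in which the candidates are just the edges and a single formula defines all stages. It needs no Sidon sets, no vertex candidates, and no selection gadgets. One further short step yields hardness of the revolutionary model.
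\end{abstract}

\section{Introduction}

In an election by single non-transferable vote (SNTV), each agent names one candidate, and a best committee of a given size is found by sorting. Sorting no longer suffices when there are several elections and their committees depend on each other. For instance, a board that cannot be replaced between its meetings has to suit the votes cast for every one of them.

Bredereck, Fluschnik, and Kaczmarczyk~\cite{BFK} formalized such situations and determined how their difficulty depends on the number of stages. Any constant number of stages allows for a polynomial-time algorithm, but the problems are \W{1}-hard for this parameter. Their hardness proof combines three gadgets with a number-theoretic construction. We show that one kind of stage, which compares two integers, can do the work of all of these.

\subsection{Model and Examples}

We use the standard notions of parameterized complexity~\cite{Cygan} and study the following problem from~\cite{BFK}.

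\medskip
\noindent\textsc{Multistage SNTV} (\cmpv)\\
\textbf{Input:} A set $A$ of $n$ agents, a set $C$ of $m$ candidates, voting profiles $u_1,\dots,u_\tau\colon A\to C\cup\{\emptyset\}$, and integers $k\ge1$, $\ell\ge0$, and $x\ge1$.\\
\textbf{Question:} Are there committees $C_1,\dots,C_\tau\subseteq C$ with $|C_t|\le k$ and $\score_t(C_t):=|u_t^{-1}(C_t)|\ge x$ for every $t$, and with $|C_t\triangle C_{t+1}|\le\ell$ for every $t<\tau$?
\medskip

\noindent This is the conservative model. In \textsc{Revolutionary Multistage SNTV} (\rmpv), the last condition reads $|C_t\triangle C_{t+1}|\ge\ell$ instead.

We describe stage $t$ by its vote counts $w_t(c):=|u_t^{-1}(c)|$, so that $\score_t(S)=\sum_{c\in S}w_t(c)$. Any nonnegative integer counts can be realized with $\max_t\sum_{c\in C}w_t(c)$ agents, by letting the agents not needed in a stage vote for~$\emptyset$. This takes polynomial time if the counts are polynomially bounded. For \cmpv{} with $\ell=0$, all committees coincide, and we identify a solution with this one committee.

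The following example contains the idea of our proof.

\paragraph{Hall and Caterer.}
The candidates are offers by halls and by caterers, each for one day $d\in\{1,\dots,N\}$. Let $k=2$, $\ell=0$, and $x=2N+1$. In the first stage, a hall for day $d$ gets $x-d$ votes and a caterer for day $d$ gets $d$ votes. In the second stage, the roles are exchanged. Caterers alone cannot pass the first stage, and halls alone cannot pass the second, so a solution consists of one of each. The first stage then says that the hall's day is no later than the caterer's, and the second says the reverse. Thus the same two stages force a choice from both groups and make the two choices agree.

\subsection{State of the Art and Our Contributions}

The \W{1}-hardness proof of Bredereck et al.~\cite{BFK} turns the vertices and the edges of a graph into candidates. Two gadgets select vertices and edges, and a third checks that they fit together. The third gadget labels the vertices by a Sidon set, that is, by integers whose pairwise sums are distinct. Two more reductions, one for padding and one for alternation, lead to the revolutionary model. For that model, Kellerhals et al.~\cite{KRZ} later proved fixed-parameter tractability regarding~$\ell$.

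With $\ell=0$, \cmpv{} is a multidimensional covering knapsack problem with unary numbers, and hardness proofs for its relatives can be adapted to it. Several of them also rest on Sidon-type labels~\cite{DJOO,GOR,Jacobsen}. Others use the standard device of testing whether $a=b$ through the complementary numbers $x-a$ and $b$. We use this device too, and these works are the closest to ours. Fluschnik et al.~\cite[Theorem~7]{FSTW} apply it to \textsc{Fair Knapsack}, with vertex items, edge items, and separate voters for selecting each. Lokshtanov et al.~\cite[Section~5.2]{LSSSX} treat covering knapsack by a reduction from binary constraint satisfaction with incidence constraints. Inamdar et al.~\cite{ILSS} use variable vectors and constraint vectors for an exact-sum problem, and already let the magnitudes of the entries control how many vectors of a kind are chosen. Doron-Arad et al.~\cite[Section~3]{DKM} reach packing knapsack through an intermediate problem with rectangular constraints, and express each such constraint by two dimensions.

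\paragraph{Our Contributions.}
We reprove the classification for the number of stages at full strength: our Theorems~\ref{thm:cons}, \ref{thm:rev}, and~\ref{thm:xp} are Theorems~2, 3, and~5 of~\cite{BFK}. The only hardness results we cite are those for the textbook problems from which we reduce. There are two simplifications (see Table~\ref{tab:compare}).

First, we compare edges directly with edges, and we set the threshold so high that the comparisons also enforce the selection. What remains is one kind of candidate, one kind of stage, and no intermediate problem. To the best of our knowledge, none of the earlier reductions has all three features. Second, in the revolutionary model we keep the alternation idea of~\cite{BFK}, but let the inserted stages check the committee size. This makes their padding reduction unnecessary.

The \XP{} algorithm is the dynamic program of~\cite{BFK}, restated as a sum of sets. For completeness, we also include the \W{2}-hardness regarding $k$ and the \NP-hardness for two agents, with essentially the original arguments. The proof marked by $\bigstar$ is in the appendix.

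\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & Original proof~\cite{BFK} & Incidence method~\cite{FSTW} & This paper\\
\midrule
Candidates & vertices, edges & vertices, edges & edges\\
Vertex labels & Sidon set & consecutive integers & consecutive integers\\
Kinds of constraints & vertex selection, & vertex selection, & comparison\\
 & edge selection, & edge selection, & \\
 & coherence & incidence & \\
Steps to \rmpv{} & two & not treated & one\\
\bottomrule
\end{tabular}
\caption{Ingredients of the reductions from \textsc{Multicolored Clique}.}
\label{tab:compare}
\end{table}

\section{Limits of Computation for Few Stages}

We start with the conservative model, which is hard even if the committee may never change.

\begin{theorem}\label{thm:cons}
\cmpv{} is (i) \W{1}-hard for the parameter $k+\tau$, already with $\ell=0$, and (ii) \W{2}-hard for the parameter $k$, already with $\ell=0$ and $x=1$.
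\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cons}(i)]
In \textsc{Multicolored Clique}, we are given a graph $G=(V,E)$ whose vertex set is partitioned into independent sets $V_1,\dots,V_q$, and we ask for a clique with one vertex from each part. This is \W{1}-hard for the parameter~$q$~\cite{FHRV,Pietrzak}. We may assume that $q\ge3$ and $V=\{1,\dots,N\}$. Let $E_{ij}=E_{ji}$ be the set of edges between $V_i$ and $V_j$, and for $e\in E_{ij}$ let $e(i)$ be its endpoint in~$V_i$.

\struct{Construction.}
Let $C:=E$, $k:=\binom q2$, $\ell:=0$, and $x:=kN+1$. For every ordered triple $(i,j,h)$ of distinct indices from $\{1,\dots,q\}$, create one stage with the vote counts
\[
w_{(i,j,h)}(e):=
\begin{cases}
x-e(i) & \text{if } e\in E_{ij},\\
e(i) & \text{if } e\in E_{ih},\\
0 & \text{otherwise.}
\end{cases}
\]
All counts lie between $0$ and $x$, so this takes polynomial time. Moreover, $k+\tau\le q^2+q^3$.

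\struct{Correctness.}
$(\Rightarrow)$ Let $v_1\in V_1,\dots,v_q\in V_q$ form a clique. Its $k$ edges have score $(x-v_i)+v_i=x$ in stage $(i,j,h)$, and hence form a solution.

$(\Leftarrow)$ Let $S$ be a solution. If $S$ missed some $E_{ij}$, then for any third index $h$ its score in stage $(i,j,h)$ would be at most $kN<x$. So $S$ meets each of the $k$ disjoint sets $E_{ij}$. Since $|S|\le k$, it contains exactly one edge $e_{ij}=e_{ji}$ from each. Stage $(i,j,h)$ now says that
\[
x-e_{ij}(i)+e_{ih}(i)\ge x,\qquad\text{that is,}\qquad e_{ij}(i)\le e_{ih}(i),
\]
and stage $(i,h,j)$ gives the reverse inequality. Hence the vertex $v_i:=e_{ij}(i)$ does not depend on~$j$. Then $\{v_i,v_j\}=e_{ij}\in E$ for all $i\ne j$, so $v_1,\dots,v_q$ form a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}(ii)]
\textsc{Hitting Set} asks whether some set of at most $k$ elements intersects each of the given sets $F_1,\dots,F_\tau$. It is \W{2}-hard for the parameter~$k$~\cite{Cygan}. Take the elements as candidates, and in stage $t$ give one vote to each element of~$F_t$. With $\ell=0$ and $x=1$, the solutions are exactly the hitting sets of size at most~$k$.
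\end{proof}

\begin{remark}
Using all triples is only a convenience. For each $i$, arrange the other indices in a cycle, and keep stage $(i,j,h)$ only if $h$ follows~$j$. A solution must still meet every $E_{ij}$, and the inequalities $e_{ij}(i)\le e_{ih}(i)$ around the cycle still force equality. This leaves $2\binom q2$ stages, compared with $q+3\binom q2$ in~\cite{BFK}.
\end{remark}

We turn to the revolutionary model. If every candidate must change its membership at every step, then a solution is again determined by a single set. A lower bound on the size of its complement can then replace the bound on the committee size.

\begin{theorem}\label{thm:rev}
\rmpv{} is \W{1}-hard for the parameter $\tau$, already with $k=\ell=m$.
\end{theorem}

\begin{proof}
Take an instance from the proof of Theorem~\ref{thm:cons}(i), with counts $w_1,\dots,w_\tau$, size bound $k$, and threshold~$x$. By adding candidates without votes, we may assume that $m>k$.

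\struct{Construction.}
Keep the candidates, and let $k':=\ell':=m$ and $x':=(m-k)x$. Create $2\tau$ stages with
\[
w'_{2t-1}(c):=(m-k)\,w_t(c)\qquad\text{and}\qquad w'_{2t}(c):=x
\]
for all $t\in\{1,\dots,\tau\}$ and $c\in C$. These counts are polynomially bounded.

\struct{Correctness.}
The size bound $k'=m$ always holds. The bound $\ell'=m$ holds exactly for the sequences $(S,\,C\setminus S,\,S,\,C\setminus S,\dots)$ with $S\subseteq C$. Such a sequence reaches $x'$ in stage $2t-1$ if and only if $\score_t(S)\ge x$ in the given instance. It reaches $x'$ in stage $2t$ if and only if $(m-|S|)x\ge(m-k)x$, that is, $|S|\le k$. So it is a solution if and only if $S$ solves the given instance.
\end{proof}

With an unbounded number of stages, two agents suffice for hardness. This is Theorem~1 of~\cite{BFK}, and the proofs above do not depend on it.

\begin{proposition}[$\bigstar$]\label{prop:np}
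For two agents, $x=1$, and $k=m/2$, both \cmpv{} with $\ell=0$ and \rmpv{} with $\ell=2k$ are \NP-hard.
\end{proposition}

\section{Polynomial for Constantly Many Stages}

The algorithm rests on one observation: each quantity restricted by the problem is a sum of contributions of individual candidates.

\begin{theorem}\label{thm:xp}
Both \cmpv{} and \rmpv{} are in \XP{} for the parameter~$\tau$.
\end{theorem}

\begin{proof}
The \emph{signature} of a sequence $(C_1,\dots,C_\tau)$ of subsets of $C=\{c_1,\dots,c_m\}$ is the vector listing the $\tau$ sizes $|C_t|$, the $\tau$ scores $\score_t(C_t)$, and the $\tau-1$ differences $|C_t\triangle C_{t+1}|$. In both models, the signature determines whether the sequence is a solution. So it suffices to compute the set of all signatures.

The signature of $(C_1,\dots,C_\tau)$ is the sum, over all $i$, of the signatures of $(C_1\cap\{c_i\},\dots,C_\tau\cap\{c_i\})$. These $m$ restrictions can be chosen independently of each other. Hence the set of all signatures is the sumset $P_1+\dots+P_m$, where $P_i$ consists of the signatures of the $2^\tau$ sequences of subsets of~$\{c_i\}$.

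\struct{Running Time.}
We add the sets $P_i$ one at a time. Every partial sumset consists of signatures, and thus has at most $B:=(m+1)^{2\tau-1}(n+1)^\tau$ elements. Storing it as a Boolean table, we need $O(m\,2^\tau B)$ vector additions in total.
\end{proof}

\section{Conclusion and Discussion}

The hardness of both models for few stages comes down to comparing the endpoints of two edges. With a threshold above $kN$, each comparison also demands a member of one edge class, and the size bound then leaves room for exactly one per class.

\paragraph{Scope.}
We have treated the classification for the number of stages and the accompanying hardness results. We do not revisit the kernelizations of~\cite{BFK} or their algorithms for the parameters $k$ and~$\ell$.

\paragraph{Future work.}
Our reduction needs many agents, since it stores vertex labels in vote counts. It therefore does not address the parameter $k+n$, for which Bredereck et al.\ proposed proving \W{1}-hardness of \cmpv{}. Such a proof would have to let committees change. Indeed, for $\ell=0$ one can repeatedly pick a stage whose score is too low and branch on adding one of the at most $n$ candidates with votes in it, which gives a search tree with at most $n^k$ leaves.

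\begin{thebibliography}{99}\small

\bibitem{BFK} R.~Bredereck, T.~Fluschnik, and A.~Kaczmarczyk. When votes change and committees should (not). In \emph{Proc.\ IJCAI}, 2022. Full version: arXiv:2005.02300.

\bibitem{Cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DJOO} K.~K. Dabrowski, P.~Jonsson, S.~Ordyniak, and G.~Osipov. Algorithms and complexity of difference logic. arXiv:2402.03273, 2024.

\bibitem{DKM} I.~Doron-Arad, A.~Kulik, and P.~Manurangsi. Fine grained lower bounds for multidimensional knapsack. arXiv:2407.10146, 2024.

\bibitem{FHRV} M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette. On the parameterized complexity of multiple-interval graph problems. \emph{Theoretical Computer Science}, 410(1):53--61, 2009.

\bibitem{FSTW} T.~Fluschnik, P.~Skowron, M.~Triphaus, and K.~Wilker. Fair knapsack. arXiv:1711.04520, 2017.

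\bibitem{GOR} R.~Ganian, S.~Ordyniak, and M.~S. Ramanujan. On structural parameterizations of the edge disjoint paths problem. arXiv:1711.02076, 2017.

\bibitem{ILSS} T.~Inamdar, D.~Lokshtanov, S.~Saurabh, and V.~Surianarayanan. Parameterized complexity of fair bisection: FPT-approximation meets unbreakability. arXiv:2308.10657, 2023.

\bibitem{Jacobsen} K.~Jacobsen et al. Parameterized complexity of cutwidth and imbalance. arXiv:2612.15461, 2026.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{KRZ} L.~Kellerhals, M.~Renken, and P.~Zschoche. Parameterized algorithms for diverse multistage problems. arXiv:2105.04856, 2021.

\bibitem{LSSSX} D.~Lokshtanov, A.~Sahu, S.~Saurabh, V.~Surianarayanan, and J.~Xue. Parameterized approximation for capacitated $d$-hitting set with hard capacities. arXiv:2410.20900, 2024.

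\bibitem{Pietrzak} K.~Pietrzak. On the parameterized complexity of the fixed alphabet shortest common supersequence and longest common subsequence problems. \emph{Journal of Computer and System Sciences}, 67(4):757--771, 2003.

\end{thebibliography}

\appendix
\section{Proof of Proposition~\ref{prop:np}}

\begin{proof}
\textsc{Vertex Cover} asks whether some set of at most $r$ vertices of a graph $G=(V,E)$ meets every edge. It is \NP-hard~\cite{Karp}. We may assume that $E\neq\emptyset$ and $1\le r\le N:=|V|$.

\struct{Construction.}
Let $C:=V\uplus\{d_1,\dots,d_N\}$, $k:=N$, and $x:=1$. For each edge, create a stage in which the two agents vote for its two endpoints. For each $i\in\{r+1,\dots,N\}$, create a stage in which both vote for~$d_i$. For \cmpv{}, set $\ell:=0$. For \rmpv{}, set $\ell:=2N$, and after every stage insert one in which both agents vote for~$d_1$.

\struct{Correctness.}
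$(\Rightarrow)$ Enlarge a vertex cover to exactly $r$ vertices and add $d_{r+1},\dots,d_N$. The resulting set $S$ solves the conservative instance. Its complement has size $N$ and contains $d_1$, so $(S,\,C\setminus S,\,S,\dots)$ solves the revolutionary instance.

$(\Leftarrow)$ In both instances, a solution uses the same committee $S$ in all non-inserted stages, because $\ell=0$ or $\ell=|C|$. This committee meets every edge and contains $d_{r+1},\dots,d_N$. Since $|S|\le N$, the set $S\cap V$ is a vertex cover of size at most~$r$.
\end{proof}

\end{document}
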